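\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Closures of conjugacy classes in the plane Cremona group}
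\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary of a conjugacy class in the complex plane Cremona group consists of transformations that preserve a pencil of rational curves, and the closure of the class of a translation contains all such transformations. This settles the case of elements of finite order left open by Cantat, D\'eserti and Xie. We also prove that a Bertini involution is not a limit of de Jonqui\`eres or Halphen twists.
\end{abstract}

\maketitle

\noindent CONTENTS
\begin{itemize}
\item[1.] Introduction
\item[2.] First examples
\item[3.] Families of Cremona transformations
\item[4.] Degenerations
\item[5.] The boundary of a conjugacy class
\item[6.] The class of a translation
\item[7.] Elements of finite order
\item[8.] What remains open?
\end{itemize}

\section{Introduction}

Let $\Cr(2)$ be the group of birational transformations of the complex projective plane. It carries the Zariski topology of M. Demazure and J.-P. Serre \cite{Serre} and the finer Euclidean topology of J. Blanc and J.-P. Furter \cite{BF}. In a general linear group the closure of a conjugacy class is read off from the Jordan form. Here we study the closure of the class $\Cl(f)$ of an element $f\in\Cr(2)$.

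An element $f$ is called \emph{elliptic}, a \emph{de Jonqui\`eres twist}, a \emph{Halphen twist} or \emph{loxodromic} according as the sequence $\deg f^n$ is bounded or grows linearly, quadratically or exponentially. The type can change in the limit. The simplest reason is that a map with a fixed point can be contracted to its differential. This was used by V. Popov \cite{Popov}, and by J. Blanc and S. Zimmermann \cite{BZ} in their proof of topological simplicity.

S. Cantat, J. D\'eserti and J. Xie \cite[Section 4.6]{CDX} studied, over local fields, which elements of one type lie in the Euclidean closure of a conjugacy class of another type. They left one case open, that of elements of finite order which are not \emph{linearizable}, that is, not conjugate to a projective transformation. In particular they asked whether a Bertini involution is a limit of de Jonqui\`eres or Halphen twists.

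We settle this case over $\C$ by proving two statements that are not restricted to elements of finite order. Let $\cJ$ be the set of transformations that preserve a pencil of rational curves. In both topologies,
\begin{itemize}
\item the closure of $\Cl(f)$ is contained in $\Cl(f)\cup\cJ$ for every $f$ (Theorem \ref{boundary});
\item the closure of the class of the translation $\tau=(x+1,y)$ is equal to $\cJ$ (Theorem \ref{dense}).
\end{itemize}
It follows that an element of finite order in $\cJ$ lies in the closures of classes of all four types, while any other element of finite order lies in the closure of no class but its own. The question on the Bertini involution has a negative answer even if the twists need not be conjugate to each other (Theorem \ref{bertini}). A point of the closure need not be the limit of a sequence, and we treat sequences separately in Theorem \ref{sequences}.

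For the first statement we pass to rigid models, which turn a limit of conjugates into an invariant valuation. This uses the birational rigidity of minimal Del Pezzo $G$-surfaces of degree at most $3$ \cite{Isk,DI} and the bound of J. Blanc and S. Cantat \cite{BC} for conjugating loxodromic elements. For the second statement we cancel base points in pairs against new base points created far away.

\section{First examples}

\subsection{The two topologies}
Let $H_d$ be the set of triples of ternary forms of degree $d$, up to a scalar, that define a birational map. Common factors are allowed. It is a quasi-projective variety, and we write $f_z$ for the map defined by $z\in H_d$. A subset of $\Cr(2)$ is closed, in either topology, if and only if its preimage in each $H_d$ is closed \cite{BF}. We call it \emph{constructible} if these preimages are constructible. Conjugation by a fixed element is induced by morphisms $H_d\to H_{d'}$. So the closure of a class is a union of classes.

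Throughout, $\cC$ denotes the Euclidean closure of $\Cl(\tau)$.

\subsection{Linear limits}\label{linear}
Suppose that $f$ fixes the origin and is a local isomorphism there. Then $t^{-1}f(tx,ty)$ tends to the differential of $f$ as $t\to0$. If the differential is unipotent and nontrivial, it is conjugate to $(x+y,y)$, hence to $\tau$. This applies to
\begin{equation}\label{three}
(x,\,xy),\qquad \Bigl(y,\,-x+\frac{2y}{1+y^2}\Bigr),\qquad (y,\,-x+2y+y^2),
\end{equation}
at $(1,1)$ for the first map and at the origin for the others. The first is a de Jonqui\`eres twist. The third is a H\'enon map, so it is loxodromic. The second is a McMillan map. It has infinite order and preserves each member of the genus one pencil $x^2y^2+(x-y)^2=c$, so it is a Halphen twist. The closure of each of these three classes contains $\cC$.

\begin{lemma}\label{diagonal}
All maps $(\alpha x,\beta y)$ with $\alpha,\beta\in\C^*$ belong to $\cC$.
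\end{lemma}

\begin{proof}
The map $\tau$ is conjugate to $(x+1/n,y)$. Multiplying $y$ by $\prod_{j=1}^n(x-j/n)$ conjugates the latter to $(x+1/n,\,xy/(x-1))$. Hence $(x,\,xy/(x-1))\in\cC$. Replace $x$ by $x_0+tx$ and let $t\to0$. We get $(x,\gamma y)\in\cC$ for all $\gamma\ne 0,1$. Monomial changes of coordinates give $(\gamma^ax,\gamma^by)\in\cC$ for coprime $a,b$.

Identify $(\C^*)^2$ with $\mathbb R^2\times(S^1)^2$. As $\gamma$ runs through $\C^*$, the points $(\gamma^a,\gamma^b)$ fill the product of the line and the circle of slope $b/a$. Any slope can be approximated with $|a|+|b|\to\infty$, and then the circles become dense. So these points are dense.
\end{proof}

\subsection{De Jonqui\`eres involutions}\label{inv}
A de Jonqui\`eres involution is conjugate to $(x,P(x)/y)$, where $P=\prod_{i=0}^r(x-a_i)$. Put $\epsilon=1/n$, $N=2n^2+1$ and
$$u(x)=(N\epsilon)^{-r/2}\prod_{i=1}^r\ \prod_{j=0}^{N-1}(x-a_i+j\epsilon)^{(-1)^j}.$$
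Since $N$ is odd,
$$P_n(x):=(x-a_0)\,u(x)\,u(x+\epsilon)=P(x)\prod_{i=1}^r\Bigl(1+\frac{x-a_i}{N\epsilon}\Bigr).$$
The maps $(x+\epsilon,P_n(x)/y)$ have bounded degree and tend to the involution. In the coordinate $w=y/u(x)$ they become $(x+\epsilon,(x-a_0)/w)$. So they are all conjugate to $(x+1,x/y)$. This map is a de Jonqui\`eres twist, as its square $(x+2,(x+1)y/x)$ shows.

\section{Families of Cremona transformations}

\subsection{Four subsets}\label{four}
A \emph{pencil} will mean a subfield $\C(u)$ of transcendence degree one that is algebraically closed in $\C(x,y)$. Its genus is the genus of $\C(x,y)$ over $\C(u)$. By Tsen's theorem, $\cJ$ consists of the conjugates of the maps
\begin{equation}\label{jonq}
(h(x),\,A(x)\cdot y),\qquad h\in\PGL_2(\C),\quad A\in\GL_2(\C(x)),
\end{equation}
where matrices act by fractional linear transformations.

We recall some facts from \cite{Giz,DF,BD}. An elliptic element of infinite order is linearizable. A twist preserves a unique pencil, of genus $0$ for a de Jonqui\`eres twist and of genus $1$ for a Halphen twist. A loxodromic element preserves no pencil. A Halphen twist is conjugate to an automorphism of a \emph{Halphen surface}, that is, a rational surface $S$ on which some $|-mK_S|$ defines a relatively minimal genus one fibration.

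A finite group $G\subset\Cr(2)$ acts biregularly either on a conic bundle or on a Del Pezzo surface with $\Pic^G\cong\Z$. The equivariant Segre--Manin theorem (see \cite{Isk} and \cite[Sections 7, 8]{DI}) states the following. A Del Pezzo surface of degree at most $3$ with $\Pic^G\cong\Z$ is not equivariantly birational to a conic bundle. If it is equivariantly birational to another Del Pezzo surface with $\Pic^G\cong\Z$, then the two are equivariantly isomorphic.

Let $\cH$ be the set of Halphen twists and $\cL$ the set of loxodromic elements. Let $\cD$ be the set of elements of finite order conjugate to an automorphism of a Del Pezzo surface of degree at most $3$ with invariant Picard group $\Z$. The involutions in $\cD$ are the Geiser and Bertini involutions. They fix curves of genus $3$ and $4$ respectively \cite{BB}.

\begin{lemma}
The group $\Cr(2)$ is the disjoint union of $\cJ$, $\cD$, $\cH$ and $\cL$.
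\end{lemma}

\begin{proof}
It remains only to show that an automorphism $g$ of finite order of a Del Pezzo surface $S$ of degree at least $4$ lies in $\cJ$. By the holomorphic Lefschetz formula, $g$ has a fixed point. The anticanonical curves singular at this point form an invariant linear system of dimension at least $1$. It contains an invariant one-dimensional subsystem. Suppose that a member $D$ has a nonrational component $C$. Then $K_S+C\sim C-D$ is effective, so $D=C$. Since $p_a(D)=1$, the curve $D$ is smooth, which is false. Thus all components of all members are rational, and $g\in\cJ$.
\end{proof}

\subsection{The generic member}
Let $Z\subset H_d$ be an irreducible subvariety and $L$ an algebraic closure of $\C(Z)$. The generic point defines a Cremona transformation $f_Z$ over $L$. As $L$ is abstractly isomorphic to $\C$, the preceding subsection applies to it. Any finite set of varieties and maps over $L$ spreads out to a family over a finite cover of a dense open subset of $Z$. We suppress this cover from the notation.

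\begin{lemma}\label{generic}
For $z$ in a dense open subset of $Z$, the map $f_z$ belongs to the same one of the four subsets as $f_Z$. In particular, the four subsets are constructible.
\end{lemma}

\begin{proof}
For $\cL$ this follows from the theorem of J. Xie \cite{Xie} that the dynamical degree is lower semicontinuous, for the Zariski topology, in families of birational maps of surfaces. For $\cJ$, spread out a conjugation to the form \eqref{jonq}. For $\cD$ and $\cH$, spread out the surface, its automorphism and a basis of its Picard group. The action on the Picard lattice is constant in this family, and ampleness of the anticanonical class is an open condition. The last assertion follows by Noetherian induction.
\end{proof}

\section{Degenerations}

\subsection{The invariant valuation}
A \emph{degeneration} is a morphism $T\to H_d$ from a smooth irreducible curve with a marked point $0$. Its generic member $F$ is a Cremona transformation over $K=\C(T)$. Its special member is denoted by $g$, and $t$ is a local parameter at $0$. We replace $T$ by finite covers whenever convenient. A constructible subset of $\Cr(2)$ is closed if it contains the special member of every degeneration whose general member it contains.

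Let $v$ be the valuation of $K(x,y)$ defined by the divisor $\{0\}\times\PP^2$. It has residue field $\C(x,y)$, and $v(t)=1$. The functions $F^*x$ and $F^*y$ are units with algebraically independent residues. Hence $F$ preserves $v$ and acts on the residue field as $g$.

\begin{lemma}\label{order}
Let $K\subset K'\subset K(x,y)$ be an $F$-invariant field on which $F$ has finite order. Then $g$ has the same order on the residue field of $K'$.
\end{lemma}

\begin{proof}
Multiply an eigenvector of $F^*$ in $K'$ by a power of $t$ to make it a unit. Its residue is an eigenvector of $g^*$ with the same eigenvalue.
\end{proof}

\begin{lemma}\label{pencil}
If $F$ preserves a pencil $K(u)$ of genus $\gamma$, then $g$ preserves a pencil of genus at most $\gamma$. In particular, $\cJ$ is Zariski closed.
\end{lemma}

\begin{proof}
Let $\cO$ be the valuation ring of $v$ in $K(u)$ and $E$ its residue field. In each step of $K\subset K(u)\subset K(x,y)$ the transcendence degree of the residue field grows by at most one. So $E$ has transcendence degree one over $\C$. Its algebraic closure $E'$ in $\C(x,y)$ is $g$-invariant, and it is a pencil by L\"uroth's theorem.

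The valuation $v$ corresponds to a component of the special fibre of a regular model, over $\cO$, of the curve with function field $K(x,y)$ over $K(u)$. The geometric genus of such a component is at most $\gamma$. The last assertion follows from Lemma \ref{generic}.
\end{proof}

\subsection{Degenerations inside one class}

\begin{lemma}\label{isotrivial}
Suppose that $F$ is conjugate over $K$ to an element $f\in\Cr(2)$. Then either $g$ is conjugate to $f$, or $g$ preserves a pencil of genus $0$ together with a rational point of its generic fibre.
\end{lemma}

\begin{proof}
The conjugation provides an invariant subfield $Q\subset K(x,y)$, isomorphic to $\C(x,y)$, on which $F$ acts as $f$. The field $K(x,y)$ is the function field of the curve $T_Q$. If $v$ is trivial on $Q$, it is the valuation of the point $0\in T_Q$. Its residue field is then $Q$, and $g$ is conjugate to $f$.

Otherwise $v$ defines a discrete valuation ring $\cO_Q\subset Q$. Its residue field has transcendence degree at most one over $\C$. Now $F$ acts on the regular two-dimensional scheme $T\times\operatorname{Spec}\cO_Q$. Since $v(t)>0$, the centre of $v$ is a closed point, and the residue field of $v$ is transcendental over that of the centre. So after finitely many blowups of its successive centres, $v$ becomes the valuation of the last exceptional curve \cite{Ab}. All these blowups are equivariant.

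The last exceptional curve is a projective line over a field $E'$, and its function field is $\C(x,y)$. Thus $E'$ is an invariant pencil of genus $0$. The curve meets the proper transform of the previous exceptional curve (or of the special fibre, if there is only one blowup) in an invariant $E'$-point.
\end{proof}

\subsection{Degenerations of Halphen twists}

\begin{lemma}\label{halphen}
If $F$ is a Halphen twist, then $g$ is not a Geiser or Bertini involution.
\end{lemma}

\begin{proof}
We first recall why a Halphen twist has finite order on the base of its fibration. Otherwise the $j$-invariant is constant, and at most two fibres of the Halphen surface $S$ are not multiples of smooth curves. Each such fibre has Euler number $e\le10$ and $e-1$ components. As $e(S)=12$, there are two of them, and their components span $K_S^\perp$ over $\mathbb Q$. A power of the twist is then trivial on $K_S^\perp$. Since $K_S^2=0$, it is trivial on $\Pic(S)$, which is absurd.

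Suppose now that $g$ is a Geiser or Bertini involution, with fixed curve $\Gamma$ of genus at least $3$. Use the notation of the proof of Lemma \ref{pencil}. Since $g\notin\cJ$, the pencil $E'$ has genus one. The curve $\Gamma$ is not contained in a fibre, so $g$ is trivial on $E'$. By Lemma \ref{order}, $F$ is trivial on $K(u)$. Hence $F$ is an automorphism of infinite order of a genus one curve over $K(u)$. It therefore fixes the regular differentials.

The component defined by $v$ has geometric genus one and multiplicity $v(t)=1$. So it appears on the minimal regular model over $\cO$, and by Kodaira's classification this model is smooth. The map $F$ extends to it. Thus $g$ also fixes the regular differentials, and it is a translation of the special fibre. But $\Gamma$ gives a fixed point of this translation. So $g$ is the identity, a contradiction.
\end{proof}

\section{The boundary of a conjugacy class}

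In \ref{inv} the conjugating maps have unbounded degree. Outside $\cJ$ this can be avoided. For Halphen twists explicit estimates are given in \cite[Section 4]{CDX}; we prove the qualitative statement that we need.

\begin{proposition}\label{bounded}
Let $f\notin\cJ$. Suppose that the points $z$ with $f_z\in\Cl(f)$ are Zariski dense in an irreducible subvariety $Z\subset H_d$. Then $f_Z$ is conjugate to $f$ over $L$. Consequently $\Cl(f)$ is constructible.
\end{proposition}

\begin{proof}
The last assertion follows from the first by spreading out and Noetherian induction. By Lemma \ref{generic}, $f_Z$ and $f$ lie in the same one of the four subsets.

\smallskip
\emph{Case 1: $f\in\cL$.} Two conjugate loxodromic elements of degree at most $e$ are conjugate by a map of degree at most $(2e)^{57}$ \cite{BC}. So for some $d'$ the variety of pairs $(z,h)\in Z\times H_{d'}$ with $hf_z=fh$ dominates $Z$. It has an $L$-point over the generic point.

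\smallskip
\emph{Case 2: $f\in\cD$.} Realize $f$ as an automorphism $\sigma$ of a Del Pezzo surface $S$ as in the definition of $\cD$. Spread out such a model of $f_Z$ to a family $(S_z,\sigma_z)$. By the Segre--Manin theorem, $(S_z,\sigma_z)\cong(S,\sigma)$ for a dense set of $z$. The isomorphisms preserve the anticanonical polarization, so they form a scheme of finite type over $Z$. We conclude as in Case 1.

\smallskip
\emph{Case 3: $f\in\cH$.} Let $(S,\sigma)$ and $(S_z,\sigma_z)$ be models on Halphen surfaces, and let $M_z$ be a relatively ample class. The invariant pencil and its relatively minimal model are unique. So for a dense set of $z$ there is an isomorphism $\phi_z:(S_z,\sigma_z)\to(S,\sigma)$.

By B. Totaro's theorem \cite{Totaro}, the automorphism group of a two-dimensional klt Calabi--Yau pair has a rational polyhedral fundamental domain $\Pi$ on the nef effective cone. Apply it to $S$ with boundary $(F_1+F_2)/2m$, where $F_1,F_2\in|-mK_S|$ are distinct smooth fibres. Choose $\gamma_z\in\Aut(S)$ so that $M=(\gamma_z\phi_z)_*M_z$ lies in $\Pi$, and put $\sigma'=\gamma_z\sigma\gamma_z^{-1}$. The numbers $M^2$, $M\cdot K_S$ and $M\cdot\sigma'(M)$ do not depend on $z$. We claim that only finitely many pairs $(M,\sigma')$ occur.

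The monoid of integral points of $\Pi$ has finitely many generators. Each of them either meets $-K_S$ positively or is proportional to $K_S$. So $M\cdot K_S$ leaves finitely many choices for $M$ modulo $\mathbb QK_S$, and then $M^2$ determines $M$. By the Hodge index theorem, there are finitely many choices for $\sigma'(M)$.

It remains to see that the stabilizer of $M$, a linear algebraic group, is finite. A $(-1)$-curve $C$ has an infinite $\sigma$-orbit. Indeed, otherwise a power of $\sigma$ would fix the class $C-K_S$ of square $1$, and would have finite order on $\Pic(S)$. A connected one-dimensional group of automorphisms would preserve all these curves. But such a group has a nonconstant invariant rational function, so only finitely many of its invariant curves have negative square. This proves the claim.

One pair $(M,\sigma')$ therefore occurs for a dense set of $z$. The isomorphisms $(S_z,M_z,\sigma_z)\to(S,M,\sigma')$ form a scheme of finite type that dominates $Z$. As $\sigma'$ is conjugate to $\sigma$, we are done.
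\end{proof}

\begin{theorem}\label{boundary}
For every $f\in\Cr(2)$ the set $\Cl(f)\cup\cJ$ is Zariski closed.
\end{theorem}

\begin{proof}
By Lemma \ref{pencil}, $\cJ$ is closed, and we may assume that $f\notin\cJ$. Then $\Cl(f)$ is constructible. Take a degeneration whose general member is in $\Cl(f)$. By Proposition \ref{bounded}, $F$ is conjugate to $f$ over a finite extension of $K$. By Lemma \ref{isotrivial}, $g\in\Cl(f)\cup\cJ$.
\end{proof}

\section{The class of a translation}

Let $\cP_m$ be the set of maps
$$f_{q,A}=(qx,\,A(x)\cdot y),$$
where $q\in\C^*$ and $A$ is a polynomial matrix of degree at most $m$ with $\det A\not\equiv0$. The map $f_{q,A}$ depends continuously on $(q,A)$. We will prove by induction that $\cP_m\subset\cC$. Moving singular points along $q$-orbits by gauge transformations, and the infinite products below, are classical tools in the theory of $q$-difference equations \cite{Birkhoff}.

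\subsection{Elementary transformations}
Let $f$ be a birational self-map of a minimal ruled surface $\mathbf F_e$ that covers $x\mapsto qx$. In local trivializations at $a$ and $qa$, it is given by a matrix whose entries are regular and do not all vanish at $a$. Let $\ell_a(f)$ be the order of its determinant at $a$, and put $\ell(f)=\sum_{a\in\PP^1}\ell_a(f)$. If $A$ has coprime entries and degree exactly $m$, then $\ell(f_{q,A})=2m$.

For $a=0$ or $\infty$, we call $f$ \emph{nonresonant} at $a$ if $\ell_a(f)=0$ and the ratio of the eigenvalues of $f$ on the fibre over $a$ is not in $q^{\Z}$. The fibre then contains two fixed points, with multipliers $\mu$ and $\mu^{-1}$. An elementary transformation at a fixed point $y=0$ over $x=0$ replaces $y$ by $y/x$. It changes none of the numbers $\ell_a(f)$, and it replaces $\mu$ by $\mu/q$. Using the other fixed point, we replace $\mu$ by $\mu q$. The same two replacements are possible over $\infty$.

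\begin{lemma}\label{ruled}
If $f$ is nonresonant at $0$, then $f$ is conjugate to an element of $\cP_{\ell(f)/2}$ by elementary transformations over $0$.
\end{lemma}

\begin{proof}
If $e>0$, one of the two fixed points over $0$ is off the negative section. The elementary transformation at this point lowers $e$ and preserves nonresonance. Repeat until $e=0$.
\end{proof}

\begin{lemma}\label{cancel}
Let $|q|>1$, $a\in\C^*$ and $n\ge1$. Let $A$ be a polynomial matrix. Suppose that $\det A$ has simple zeros at $a/q$ and $q^na$, and that it does not vanish at $q^ja$ for $0\le j<n$. Suppose also that
$$A(q^{n-1}a)\cdots A(qa)A(a)\bigl(\operatorname{Im}A(a/q)\bigr)=\operatorname{Ker}A(q^na).$$
Then elementary transformations over $a,qa,\dots,q^na$ lower $\ell(f_{q,A})$ by $2$.
\end{lemma}

\begin{proof}
Put $w_0=\operatorname{Im}A(a/q)$ and $w_{j+1}=A(q^ja)w_j$. Over $q^ja$, for $0\le j\le n$, replace the lattice of regular vectors by the sublattice $N_j$ of those with value in $w_j$. The matrix $A$ maps the standard lattice over $a/q$ onto $N_0$, and it maps $N_j$ onto $N_{j+1}$ for $j<n$. It maps $N_n$ into a local parameter times the standard lattice. Both of these have colength $2$, so they are equal. Thus $\ell_{a/q}$ and $\ell_{q^na}$ become $0$, and the other numbers do not change.
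\end{proof}

\subsection{Cancelling two base points}
Fix $q$ and $\lambda$ with $|q|^{-1}<|\lambda|<1$. Put
$$\Lambda=\operatorname{diag}(\lambda,1),\qquad \theta=|q\lambda|^{-1}<1.$$
Fix also $a_1,a_2\in\C^*$ with $a_1/a_2\notin q^{\Z}$. We identify points of $\PP^1$ with lines in $\C^2$. For a pair $\eta=(\eta_1,\eta_2)$ of distinct points, let $C_\eta(x)$ be the matrix that acts on the line $\eta_i$ by $1-x/a_i$. It has degree one, $C_\eta(0)=I$, and $\operatorname{Ker}C_\eta(a_i)=\eta_i$. For $k\ge1$ the matrices
$$V_{i,k}(\eta)=\Lambda^kC_\eta(q^{-k}a_i)\Lambda^{-k}=I+O(\theta^k)$$
are invertible, and the estimate is locally uniform in $\eta$. So the product $V_i=V_{i,1}V_{i,2}\cdots$ is holomorphic and invertible. Define
$$\Psi(\eta)=\bigl(V_1(\eta)^{-1}\cdot\eta_1,\ V_2(\eta)^{-1}\cdot\eta_2\bigr)\in\PP^1\times\PP^1.$$

\begin{lemma}\label{model}
There is a countable set $\Sigma\subset\PP^1$ with the following property. Every $\kappa\in(\C^*)^2$ with $\kappa_1/\kappa_2\notin\Sigma$ is the value of $\Psi$ at a point where $\Psi$ is a local biholomorphism.
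\end{lemma}

\begin{proof}
Diagonal matrices commute with $\Lambda$, so $\Psi(c\eta)=c\Psi(\eta)$ for $c\in\C^*$. Write $\Psi(s,s+1)=(\psi_1(s),\psi_2(s))$ for $s\in\C$. When $s=0$ or $s=-1$, all the $V_{i,k}$ fix the point $0$. Hence
$$\psi_1(0)=0\ne\psi_2(0),\qquad \psi_2(-1)=0\ne\psi_1(-1).$$
So $r=\psi_1/\psi_2$ is a nonconstant meromorphic function on $\C$. By Picard's theorem it omits at most two values. Let $\Sigma$ consist of these values, the critical values of $r$, and the values of $r$ at the zeros and poles of $\psi_1$ and $\psi_2$. Given $\kappa$, choose $s$ with $r(s)=\kappa_1/\kappa_2$ and put $c=\kappa_2/\psi_2(s)$. The point $c(s,s+1)$ has the required property.
\end{proof}

\begin{proposition}\label{step}
Let $m\ge1$ and assume that $\cP_{m-1}\subset\cC$. Then $f_{q,A}\in\cC$ for every matrix $A$ of degree $m$ with leading coefficient $\Lambda$.
\end{proposition}

\begin{proof}
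As $\cC$ is closed, it suffices to treat a dense set of such matrices.

\smallskip
\emph{Step 1: the choice of $A$.} For distinct $p_1,p_2\in\PP^1$, let $D(x)$ act on $p_2$ by $x-a_1/q$ and on $p_1$ by $x-a_2/q$. Then $\operatorname{Im}D(a_i/q)=p_i$. The determinant of a general $A$ has two simple zeros $a_1/q$ and $a_2/q$ at which the images of $A$ are distinct lines $p_1,p_2$. Then $A=DA'$, where $A'$ is polynomial of degree $m-1$ with leading coefficient $\Lambda$. So we may fix $a_1,a_2$ as above and treat a dense set of triples $(p_1,p_2,A')$.

Let $X$ be the set of triples for which $A'(q^ja_i)$ is invertible for $i=1,2$ and all $j\ge-1$. It is the complement of a locally finite union of hypersurfaces. So it is open, dense and connected. For $j\ge0$ put
$$U_{i,j}=(q^ja_i)^{-m}\Lambda^{-j-1}A(q^ja_i)\Lambda^j=I+O(\theta^j).$$
The product $U_i=\cdots U_{i,1}U_{i,0}$ is holomorphic and invertible on $X$. Put $\kappa_i=U_i\cdot p_i$.

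If $A'=x^{m-1}\Lambda$ and $(p_1,p_2)$ is $(0,\infty)$ or $(\infty,0)$, then all the matrices are diagonal and $\kappa=(p_1,p_2)$. Hence $\kappa_1/\kappa_2$ is a nonconstant meromorphic function on $X$. The function $(\tr A(0))^2/\det A(0)$ is also nonconstant; for $m=1$ this uses $\lambda\ne1$. By Baire's theorem we may assume that $\kappa\in(\C^*)^2$, that $\kappa_1/\kappa_2\notin\Sigma$, and that $f_{q,A}$ is nonresonant at $0$.

\smallskip
\emph{Step 2: the perturbation.} Put
$$A_{n,\eta}(x)=A(x)\,\Lambda^nC_\eta(q^{-n}x)\Lambda^{-n}=A(x)\bigl(I+x\,O(\theta^n)\bigr).$$
This matrix has degree $m+1$ and takes the value $A(0)$ at $0$. It tends to $A$ locally uniformly in $\eta$. Its determinant has a simple zero at $a_i/q$, where the image is $p_i$, and a simple zero at $q^na_i$, where the kernel is $\Lambda^n\eta_i$. It is invertible at $q^ja_i$ for $0\le j<n$.

Up to a scalar, the matrix $\Lambda^{-n}A_{n,\eta}(q^{n-1}a_i)\cdots A_{n,\eta}(a_i)$ is equal to
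$$W_{i,n}(\eta)=(U_{i,n-1}V_{i,1})(U_{i,n-2}V_{i,2})\cdots(U_{i,0}V_{i,n}).$$
So the last hypothesis of Lemma \ref{cancel} holds for both $a_1$ and $a_2$ exactly when
\begin{equation}\label{match}
\Psi_n(\eta):=\bigl(U_iW_{i,n}(\eta)^{-1}\cdot\eta_i\bigr)_{i=1,2}=\kappa.
\end{equation}
Deleting from $W_{i,n}$ all factors whose second index is at least $n/2$ changes it by $O(\theta^{n/2})$. Hence $W_{i,n}\to V_iU_i$ and $\Psi_n\to\Psi$, locally uniformly. By Lemma \ref{model}, the equation $\Psi(\eta)=\kappa$ has a nondegenerate solution. Therefore, for large $n$, equation \eqref{match} has solutions $\eta^{(n)}$ converging to it.

\smallskip
\emph{Step 3: the conclusion.} Let $f_n$ be the map defined by $q$ and $A_{n,\eta^{(n)}}$. It is nonresonant at $0$, and $\ell(f_n)\le2m+2$. Apply Lemma \ref{cancel} along the disjoint $q$-orbits of $a_1$ and $a_2$. This conjugates $f_n$ to a map with $\ell\le2m-2$. By Lemma \ref{ruled}, $f_n$ is conjugate to an element of $\cP_{m-1}$. So $f_n\in\cC$. Since $f_n\to f_{q,A}$ in $\cP_{m+1}$, we get $f_{q,A}\in\cC$.
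\end{proof}

\begin{theorem}\label{dense}
The closure of the conjugacy class of $(x+1,y)$ is equal to $\cJ$, in both the Euclidean and the Zariski topology.
\end{theorem}

\begin{proof}
By Lemma \ref{pencil}, it suffices to show that $\cJ\subset\cC$. Lemma \ref{diagonal} gives $\cP_0\subset\cC$. Assume that $\cP_{m-1}\subset\cC$.

Consider the elements of $\cP_m$ with $|q|\ne1$ that are nonresonant at $0$ and $\infty$, that have $\ell=2m$, and whose multipliers over $0$ and $\infty$ have absolute values outside $|q|^{\Z}$. They form a dense subset. Take one of them. Replacing $x$ by $1/x$ if necessary, we may assume that $|q|>1$. Elementary transformations over $\infty$ bring one multiplier $\lambda$ into the range $|q|^{-1}<|\lambda|<1$. Lemma \ref{ruled} and a constant change of $y$ now give a matrix of degree $m$ with leading coefficient $\Lambda$. By Proposition \ref{step}, our element lies in $\cC$. Hence $\cP_m\subset\cC$.

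Finally, a map \eqref{jonq} in which $h$ has two fixed points is conjugate to an element of some $\cP_m$. Any map \eqref{jonq} is a limit of such maps with the same $A$.
\end{proof}

\section{Elements of finite order}

\subsection{Closures of classes}
Theorems \ref{boundary} and \ref{dense}, together with \ref{linear}, give the following answer.

\begin{theorem}\label{finite}
Let $g\in\Cr(2)$ be of finite order. In either topology:
\begin{enumerate}
\item If $g$ preserves a pencil of rational curves, then it lies in the closures of the classes of $\tau$ and of each of the three maps \eqref{three}.
\item Otherwise, $g$ lies in the closure of $\Cl(f)$ only if $f$ is conjugate to $g$.
\end{enumerate}
\end{theorem}

\subsection{Geiser and Bertini involutions}

\begin{theorem}\label{bertini}
The Geiser involutions, the Bertini involutions and the loxodromic elements together form a Zariski open subset of $\Cr(2)$. In particular, a Geiser or Bertini involution is not in the closure of the set of all de Jonqui\`eres and Halphen twists.
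\end{theorem}

\begin{proof}
The complement consists of $\cJ$, $\cH$ and the elements of $\cD$ of order greater than $2$. It is constructible. Take a degeneration whose general member lies in it. If $F\in\cJ$, then $g\in\cJ$. If $F$ has finite order greater than $2$, so does $g$, by Lemma \ref{order}. If $F\in\cH$, then $g$ is not loxodromic by Lemma \ref{pencil}, and it is not a Geiser or Bertini involution by Lemma \ref{halphen}.
\end{proof}

\begin{remark}
Any local field $k$ of characteristic $0$ embeds in $\C$ as an abstract field. A Zariski closed subset of $H_d(\C)$ meets $H_d(k)$ in a set that is closed for the topology of $k$. So Theorems \ref{finite}(2) and \ref{bertini} hold over $k$, with pencils and conjugacy understood over $\bar k$.
\end{remark}

\subsection{Limits of sequences}
The proof of Theorem \ref{dense} takes limits of limits. The next result shows that this is necessary.

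\begin{theorem}\label{sequences}
Let $g$ be of finite order and not linearizable. Then $g$ is not the Euclidean limit of a sequence of conjugates of a Halphen twist or of a loxodromic element. It is the limit of a sequence of conjugates of some de Jonqui\`eres twist if and only if it is a de Jonqui\`eres involution.
\end{theorem}

\begin{proof}
The sufficiency was shown in \ref{inv}. By a theorem of J. Blanc \cite{Blanc}, a non-linearizable element $g$ of finite order has a power $g'\ne1$ that fixes pointwise a curve $\Gamma$ of positive genus. Suppose that $g$ preserves a pencil of genus $0$. Then $\Gamma$ is horizontal, so $g'$ acts on the generic fibre, and its fixed scheme there is the point $\Gamma$ of degree $2$. Thus
\begin{equation}\label{nosection}
\text{$g'$ fixes no rational point of the generic fibre.}
\end{equation}

Let $g$ be the limit of a sequence in $\Cl(f)$. A convergent sequence has bounded degree, and a subsequence lifts to a convergent sequence in some $H_d$ \cite[Section 5]{BF}. So $g$ is represented by a point of an irreducible $Z\subset H_d$ in which the conjugates of $f$ are Zariski dense. Choose a degeneration in $Z$ with special member $g$ that meets any prescribed dense open subset. If $f\in\cH\cup\cL$, then Proposition \ref{bounded} and Lemma \ref{isotrivial} contradict \eqref{nosection}.

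Let $f$ be a de Jonqui\`eres twist, acting by $h_0$ on the base of its pencil. If $h_0$ has finite order $m$, let $\rho_0$ be the function $\tr^2/\det$ of the matrix of $f^m$. It is nonconstant, since $f$ is not elliptic. Spread out a form \eqref{jonq} of $f_Z$ and use the uniqueness of the pencil of $f$. We find that $F=(h(u),A(u)\cdot w)$ in suitable coordinates, where $h$ and $h_0$ have the same $\tr^2/\det$. If $h_0$ has order $m$, then so does $h$, and we may choose $u$ so that the matrix $B$ of $F^m$ satisfies $(\tr B)^2/\det B=\rho_0(u)$.

Use the notation of the proof of Lemma \ref{pencil}. Since $v(t)=1$, the valuation $v$ is reached from $\PP^1_\cO$ by blowing up points, each lying on the newest component only. Contract all components but the last. The result is the unique normal model with this special fibre, so $F$ acts on it. If some centre were not $E$-rational, no section would pass through that centre. All sections would then pass through one $E'$-point of the special fibre. This point would be $g$-invariant, contrary to \eqref{nosection}. So all centres are rational and the model is smooth. After a change of $w$ we have $A\in\GL_2(\cO)$.

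In the same way, there is a coordinate $u'$ of $K(u)$ whose residue generates $E$. Then $g$ is obtained by reducing $h$ and $A$. The reduction $\bar h$ has finite order and the same $\tr^2/\det$ as $h_0$.

Suppose that $h_0$ has infinite order. Then it is unipotent, and $\bar h=1$. An element of $\PGL_2(E)$ of finite order greater than $2$ is diagonalizable over $E$. So \eqref{nosection} shows that $g$ is a de Jonqui\`eres involution.

Suppose that $h_0$ has order $m$. By Lemma \ref{order}, so does $\bar h$. Hence $g'$ is a power of $g^m$. As before, $g^m$ is an involution. So the reduction $\bar B$ of $B\in\GL_2(\cO)$ has trace $0$, and $\C(\Gamma)=E(\sqrt{\det\bar B})$. In particular $v(\rho_0(u))>0$. After a change of $u$ in $\PGL_2(\C)$ we may assume that $v(u)>0$. Then $\rho_0(u)$ is a power of $u$ times a unit with constant residue. The residue of $ut^{-v(u)}$ has degree at most one in the generator of $E$. Since $\det B=(\tr B)^2/\rho_0(u)$, the function $\det\bar B$ is a power of this residue up to squares. Thus $\Gamma$ is rational, a contradiction.
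\end{proof}

\section{What remains open?}

\begin{itemize}
\item Find the closure of the class of a translation over a non-archimedean local field.
\end{itemize}
Lemma \ref{diagonal} uses the fact that $1/n\to0$, so the answer may differ from Theorem \ref{dense}.

\begin{itemize}
\item Extend the results to positive characteristic.
\end{itemize}
There Lemma \ref{order} fails for elements whose order is divisible by the characteristic.

\begin{itemize}
\item List the elements of $\cD$ of order greater than $2$ that lie in the closure of $\cH$.
\end{itemize}
By Theorem \ref{finite}, none of them lies in the closure of a single class of Halphen twists.

\end{document}
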